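\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Many positive solutions from Taylor remainders]
{Constructing polynomial systems with many positive solutions using Taylor remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kushnirenko's conjecture allows $4(m-1)$ non-degenerate positive solutions to a system in three variables made of two trinomials and a polynomial with $m$ monomials. This bound holds for transversal tropical constructions, and the published counterexamples exceed it only by a constant factor. We construct systems of this type with at least $2(m/3)^{3/2}$ non-degenerate positive solutions. Their solutions are intersection points of a plane curve having $m$ monomials with a translate of a binomial curve. If a real exponent is allowed, the two trinomials can be fixed once and for all, and the exponent $3/2$ is still approached for infinitely many $m$.
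\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let
\begin{equation}\label{eq:sys}
f_1(x_1,\ldots,x_n)=\cdots=f_n(x_1,\ldots,x_n)=0
\end{equation}
be a system of real Laurent polynomials. A solution is \emph{positive} if it lies in $(\R_{>0})^n$, and \emph{non-degenerate} if the Jacobian matrix is invertible there. Write $K(m_1,\ldots,m_n)$ for the largest number of non-degenerate positive solutions of~\eqref{eq:sys} when $f_i$ has at most $m_i$ monomials. This number is finite by Khovanskii's theorem~\cite{Kh91}, whose bound was improved by Bihan and Sottile~\cite{BS07}. Descartes' rule gives $K(m)=m-1$, and Kushnirenko conjectured that in general $K(m_1,\ldots,m_n)$ equals
\begin{equation}\label{eq:Kus}
(m_1-1)\cdots(m_n-1).
\end{equation}

Haas~\cite{H02} disproved the conjecture with two trinomials having five positive solutions. His example leaves open whether~\eqref{eq:Kus} has the right order of magnitude when $n$ is fixed. The most basic form of this question keeps all equations short except one. The short equations then define a curve of bounded complexity, and one asks whether Descartes' linear bound survives on that curve. It does on a line in the plane, by a theorem of Avenda\~no~\cite{Av09}. For a general trinomial curve in the plane, Li, Rojas and Wang~\cite{LRW03} proved that $K(3,3)=5$ and $K(3,m)\leq 2^m-2$. Koiran, Portier and Tavenas~\cite{KPT15} later obtained $K(3,m)=O(m^3)$.

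Lower bounds mostly come from Viro's patchworking, in the version of Sturmfels~\cite{S94}. Bihan~\cite{B16} showed that this method cannot exceed~\eqref{eq:Kus} when the tropical hypersurfaces meet transversally. El Hilany~\cite{E17} used a non-transversal intersection to get seven positive solutions from five monomials in two variables, one more than transversal intersections allow. The maximum in that case is eight, by work of Wang and Wang~\cite{WW26}. For systems with $n+k+1$ monomials in total, Bihan~\cite{B26} and Wang and Wang~\cite{WW26} construct $\binom{n+k}{n}$ positive solutions. None of these examples exceeds~\eqref{eq:Kus} by more than a factor depending on $n$. Frijio's counterexample to the real $\tau$-conjecture~\cite{F26} concerns sums of products of sparse polynomials, and its direct translation into a system~\eqref{eq:sys} uses a growing number of variables.

We prove that the linear bound fails by a factor of order $\sqrt m$ on a curve defined by two trinomials.

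\begin{theorem}\label{Th:Main}
For all integers $r,L\geq 1$, there is a polynomial $g\in\R[y^{\pm1},z^{\pm1}]$ with at most $r(r+1)+L$ monomials such that the system
\begin{equation}\label{eq:main}
y-1-x^{r+1}=z-1-x^{2r+3}=g(y,z)=0
\end{equation}
has at least $(r+1)L-1$ non-degenerate positive solutions. Consequently,
\[
K(3,3,m)\geq 2\left(\frac m3\right)^{3/2}\qquad\text{for all } m\geq 8.
\]
\end{theorem}

Since $g$ does not involve $x$, this is also a statement about plane curves. By Descartes' rule, a curve with $m$ monomials has at most $m-1$ isolated positive points in common with the curve $z=y^p$. Theorem~\ref{Th:Main} shows that this number can rise to order $m^{3/2}$ when the second curve is translated by $(1,1)$.

For a real number $p>1$, let $N_p(m)$ be the largest number of simple positive zeros of a function
\[
x\longmapsto g(1+x,\,1+x^p),
\]
where $g\in\R[y^{\pm1},z^{\pm1}]$ has at most $m$ monomials. Theorem~\ref{Th:Main} is a special case of the following estimate, which turns a good rational approximation of $p$ into many zeros.

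\begin{proposition}\label{Prop:Main}
Let $p>1$ be a real number, let $P>Q\geq 1$ be coprime integers, and let $r\geq 1$ be an integer such that
\begin{equation}\label{eq:approx}
0<rQ\,|Qp-P|<1.
\end{equation}
Put $\omega=r(rPQ+P+Q-1)/2$. Then $N_p(\omega+L)\geq (r+1)L-1$ for every integer $L\geq 1$.
\end{proposition}

It follows that the curve need not depend on $m$. Recall that the \emph{irrationality exponent} $\mu(p)\in[2,+\infty]$ of an irrational number $p$ is the supremum of those $\nu$ for which $|p-P/Q|<Q^{-\nu}$ holds for infinitely many reduced fractions $P/Q$. The number $p$ is \emph{badly approximable} if $Q|Qp-P|$ is bounded away from zero over all fractions $P/Q$. Almost no real number is badly approximable.

\begin{theorem}\label{Th:Fixed}
Let $p>1$ be irrational.
\begin{enumerate}
\item If $p$ is not badly approximable, then $N_p(m)/m\to+\infty$.
\item If $\mu(p)>2$, then
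\[
\limsup_{m\to\infty}\frac{\log N_p(m)}{\log m}\geq\frac32-\frac{1}{2(\mu(p)-1)}.
\]
In particular, the left-hand side is at least $3/2$ when $p$ is a Liouville number.
\end{enumerate}
\end{theorem}

The idea of the construction is the following. Close to the point $(1,1)$, a monomial in $y$ and $z$ with large exponents behaves like an exponential. We subtract from this exponential a weighted Taylor polynomial with $\omega$ terms. The first term of the remainder changes sign $r$ times along the curve. Condition~\eqref{eq:approx} ensures that, after division by a suitable power of the parameter, the remainder tends to zero at both ends of the curve. We may therefore add $L$ rescaled copies of it, far from each other, and keep the sign changes of all of them. Rescaling does not change the support of the Taylor polynomial, so its $\omega$ monomials are paid for only once. Each further copy costs one monomial and brings $r+1$ zeros.

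Gluing pieces that live on separate scales is the principle behind patchworking, and Lemma~\ref{L:Laguerre} below is a form of a classical result of Laguerre. What the construction adds is a remainder whose copies share all their monomials but one. The small gap between $p$ and $P/Q$ is essential. For $p=2$, a non-zero linear combination of $m$ exponentials $e^{aw+bw^p}$ with distinct values of $b$ has at most $2(m-1)$ zeros~\cite{KMV10}.

We do not know whether the exponent $3/2$ is optimal. The Wronskian method gives $N_p(m)=O(m^5)$ uniformly in $p$ (see Subsection~\ref{Sub:Upper}). Our results do not determine the growth of $K(3,m)$, and they do not improve the bounds that depend only on the total number of monomials.

Section~\ref{Sec:Roots} treats the polynomials in one variable that supply the sign changes. Section~\ref{Sec:Block} studies a single remainder. In Section~\ref{Sec:Sum} we add its copies and prove the results stated above.

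\section{A family of polynomials with positive roots}\label{Sec:Roots}

\begin{lemma}\label{L:Laguerre}
Let $q(s)=\sum_{k=0}^r q_ks^k$ be a real polynomial of degree $r$ whose roots are all positive, and let $\gamma>0$. Then
\[
\sum_{k=0}^r\frac{q_k}{\Gamma(k+\gamma)}\,s^k
\]
has $r$ distinct positive roots.
\end{lemma}

\begin{proof}
We may assume that $q(s)=\prod_{i=1}^r(1-\tau_is)$ with all $\tau_i>0$. Put $D=d/ds$, and define functions on $\R_{>0}$ by
\[
u_0=\frac{s^{r+\gamma-1}}{\Gamma(r+\gamma)},\qquad u_i=(D-\tau_i)u_{i-1}\quad(1\leq i\leq r).
\]
The function $u_{i-1}$ is the product of $s^{r+\gamma-i}$ and a polynomial, and $r+\gamma-i>0$. Hence $e^{-\tau_is}u_{i-1}$ tends to zero at $0$ and at $+\infty$. Its derivative is $e^{-\tau_is}u_i$. By Rolle's theorem and induction, $u_i$ has at least $i$ distinct positive zeros. Finally $\prod_i(D-\tau_i)=\sum_kq_kD^{r-k}$, so that
\[
u_r=s^{\gamma-1}\sum_{k=0}^r\frac{q_k}{\Gamma(k+\gamma)}\,s^k.\qedhere
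\]
\end{proof}

\begin{lemma}\label{L:h}
For integers $P>Q\geq1$ and $r\geq1$, the polynomial
\begin{equation}\label{eq:h}
h(s)=\sum_{k=0}^r\frac{(-s)^k}{(P(r-k))!\,(Qk)!}
\end{equation}
has $r$ distinct positive roots.
\end{lemma}

\begin{proof}
Grouping the factors of $(Qk)!$ by their residues modulo $Q$ gives
\begin{equation}\label{eq:fact}
(Qk)!=Q^{Qk}\,k!\,\prod_{i=1}^{Q-1}\frac{\Gamma(k+i/Q)}{\Gamma(i/Q)}.
\end{equation}
Start from
\[
\frac{(1-s)^r}{r!}=\sum_{k=0}^r\frac{(-s)^k}{(r-k)!\,k!}.
\]
Apply Lemma~\ref{L:Laguerre} successively with $\gamma=i/Q$ for $1\leq i\leq Q-1$, and replace $s$ by $s/Q^Q$. By~\eqref{eq:fact}, all the roots of
\[
\sum_{k=0}^r\frac{(-s)^k}{(r-k)!\,(Qk)!}
\]
are positive. The same is true of the reversed polynomial, which up to sign is
\[
\sum_{k=0}^r\frac{(-s)^k}{k!\,(Q(r-k))!}.
\]
We now repeat the argument with $P$ in place of $Q$, which replaces $k!$ by $(Pk)!$. Since $P\geq2$, Lemma~\ref{L:Laguerre} is applied at least once, so the resulting polynomial has $r$ distinct positive roots. Reversing it gives $\pm h$.
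\end{proof}

\section{First construction: a single remainder}\label{Sec:Block}

In this section and in Subsections~\ref{Sub:Sum} and~\ref{Sub:Back}, we fix $p$, $P$, $Q$ and $r$ as in Proposition~\ref{Prop:Main}.

\subsection{The support of the Taylor polynomial}
Give the point $(i,j)\in\Z_{\geq0}^2$ the \textbf{weight} $Qi+Pj$. Put
\[
d=rPQ,\qquad \Omega=\{(i,j)\in\Z_{\geq 0}^2~|~Qi+Pj<d\}.
\]
Since $P$ and $Q$ are coprime, the points of weight $d$ are the $r+1$ points $(P(r-k),Qk)$ with $0\leq k\leq r$. They lie on a diagonal of the rectangle $[0,rP]\times[0,rQ]$. By the central symmetry of this rectangle,
\[
|\Omega|=\frac{(rP+1)(rQ+1)-(r+1)}{2}=\omega.
\]

On the curve $(X,Y)=(w,w^p)$, the monomial $X^iY^j$ has exponent $i+pj$. Define
\[
\beta=\max_{(i,j)\in\Omega}(i+pj),\qquad \alpha=\min_{(i,j)\in\Z_{\geq0}^2\setminus\Omega}(i+pj).
\]

\begin{lemma}\label{L:gap}
We have $0\leq\beta<\alpha$.
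\end{lemma}

\begin{proof}
The first inequality holds because $(0,0)\in\Omega$. Put $\Delta=Qp-P$. If $(i,j)$ has weight $W$, then $Q(i+pj)=W+\Delta j$ and $0\leq j\leq W/P$. Thus $Q(i+pj)$ lies between $W$ and $W(1+\Delta/P)$, where $1+\Delta/P=Qp/P>0$. If $\Delta>0$, then~\eqref{eq:approx} gives
\[
Q\beta\leq(d-1)(1+\Delta/P)<d-1+rQ\Delta<d\leq Q\alpha.
\]
If $\Delta<0$, it gives
\[
Q\beta\leq d-1<d-rQ|\Delta|=d(1+\Delta/P)\leq Q\alpha.\qedhere
\]
\end{proof}

\subsection{The remainder}
Put $\varepsilon=1$ if $Q$ is odd, and $\varepsilon=-1$ if $Q$ is even. In the second case $P$ is odd, so $\varepsilon^P(-1)^Q=-1$ in both cases. Consider the entire function
\begin{equation}\label{eq:R}
R(X,Y)=e^{\varepsilon X-Y}-\sum_{(i,j)\in\Omega}\frac{(\varepsilon X)^i(-Y)^j}{i!\,j!}.
\end{equation}
All the terms of its Taylor series have weight at least $d$. The sum of those of weight $d$ is
\begin{equation}\label{eq:edge}
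\sum_{k=0}^r\frac{(\varepsilon X)^{P(r-k)}(-Y)^{Qk}}{(P(r-k))!\,(Qk)!}
=(\varepsilon X)^{Pr}\,h\!\left(Y^Q/X^P\right),
\end{equation}
where $h$ is the polynomial~\eqref{eq:h}.

\begin{example}
For $(P,Q)=(2,1)$ and $r=1$, we have $R=e^{X-Y}-1-X$, and~\eqref{eq:edge} equals $X^2/2-Y$. For the same pair $(P,Q)$ and general $r$, the polynomial~\eqref{eq:edge} is a weighted homogenization of the Hermite polynomial of degree $2r$, up to normalization.
\end{example}

\begin{definition}
A real function \textbf{alternates} at points $w_0<\cdots<w_S$ if its values at any two consecutive points are non-zero and have opposite signs.
\end{definition}

If a family of functions converges pointwise to a function that alternates at given points, then its members eventually alternate at these points. We will use this fact several times.

\begin{proposition}\label{Prop:Block}
Let $\beta<\sigma<\alpha$. For $\delta>0$ small enough, the function
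\[
\psi(w)=w^{-\sigma}R(\delta^Qw,\,\delta^Pw^p),\qquad w>0,
\]
has the following two properties.
\begin{enumerate}
\item It alternates at some points $0<w_0<\cdots<w_r$.
\item It tends to zero as $w\to0$ and as $w\to+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $w>0$, the function $\delta\mapsto R(\delta^Qw,\delta^Pw^p)$ is entire. By~\eqref{eq:edge},
\[
\lim_{\delta\to0}\ \delta^{-d}R(\delta^Qw,\delta^Pw^p)=(\varepsilon w)^{Pr}\,h\!\left(w^{Qp-P}\right).
\]
Since $Qp\neq P$, the map $w\mapsto w^{Qp-P}$ is a monotone bijection of $\R_{>0}$. By Lemma~\ref{L:h}, the polynomial $h$ has $r$ simple positive roots. The limit therefore alternates at $r+1$ positive points, which proves (1) for small $\delta$.

Fix such a $\delta$. For $0<w\leq1$, bounding the Taylor series of $R$ term by term gives
\[
|R(\delta^Qw,\delta^Pw^p)|\leq e^{\delta^Q+\delta^P}\,w^\alpha.
\]
As $w\to+\infty$, the exponential $\exp(\varepsilon\delta^Qw-\delta^Pw^p)$ tends to zero because $p>1$, and the finite sum in~\eqref{eq:R} is $O(w^\beta)$. Hence $\psi(w)=O(w^{\alpha-\sigma})$ at $0$ and $\psi(w)=O(w^{\beta-\sigma})$ at $+\infty$. This proves (2).
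\end{proof}

\section{Second construction: remainders with common monomials}\label{Sec:Sum}

\subsection{Adding rescaled copies}\label{Sub:Sum}

\begin{lemma}\label{L:Sum}
For every $L\geq 1$, there are real numbers $a_\ell$, $b_\ell$, $c_\ell$ and $d_{ij}$ such that
\begin{equation}\label{eq:F}
F(w)=\sum_{\ell=0}^{L-1}c_\ell\,e^{a_\ell w+b_\ell w^p}+\sum_{(i,j)\in\Omega}d_{ij}\,w^{i+pj}
\end{equation}
alternates at $(r+1)L$ positive points.
\end{lemma}

\begin{proof}
Lemma~\ref{L:gap} allows us to choose $\sigma$ with $\beta<\sigma<\alpha$. Take $\psi$ and $w_0,\ldots,w_r$ from Proposition~\ref{Prop:Block}. For $\lambda>w_r/w_0$, put
\[
\Psi_\lambda(w)=\sum_{\ell=0}^{L-1}(-1)^{(r+1)\ell}\,\psi(\lambda^{-\ell}w).
\]
The points $\lambda^\ell w_k$, for $0\leq \ell<L$ and $0\leq k\leq r$, increase with the index $(r+1)\ell+k$. If $\ell'\neq\ell$, then $\psi(\lambda^{\ell-\ell'}w_k)$ tends to zero as $\lambda\to+\infty$, by property (2). Hence
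\[
\lim_{\lambda\to+\infty}\Psi_\lambda(\lambda^\ell w_k)=(-1)^{(r+1)\ell}\,\psi(w_k).
\]
By property (1), this limit has the sign of $(-1)^{(r+1)\ell+k}\psi(w_0)$. So $\Psi_\lambda$ alternates at these $(r+1)L$ points when $\lambda$ is large.

Fix such a $\lambda$, and put
\[
F(w)=w^\sigma\Psi_\lambda(w)=\sum_{\ell=0}^{L-1}(-1)^{(r+1)\ell}\lambda^{\sigma\ell}\,
R\!\left(\delta^Q\lambda^{-\ell}w,\ \delta^P\lambda^{-p\ell}w^p\right).
\]
By~\eqref{eq:R}, each summand is a linear combination of one exponential and of the powers $w^{i+pj}$ with $(i,j)\in\Omega$. These powers do not depend on $\ell$, and collecting them gives~\eqref{eq:F}.
\end{proof}

\subsection{From exponentials to monomials}\label{Sub:Back}

\begin{proof}[Proof of Proposition~\ref{Prop:Main}]
Let $F$ be the function of Lemma~\ref{L:Sum}. For $t>0$, define the integers $A_\ell=\lfloor a_\ell/t\rfloor$ and $B_\ell=\lfloor b_\ell/t^p\rfloor$, and the Laurent polynomial
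\[
g_t(y,z)=\sum_{\ell=0}^{L-1}c_\ell\,y^{A_\ell}z^{B_\ell}
+\sum_{(i,j)\in\Omega}d_{ij}\,t^{-i-pj}\,(y-1)^i(z-1)^j.
\]
If $(i,j)\in\Omega$, then $\Omega$ contains every $(i',j')$ with $0\leq i'\leq i$ and $0\leq j'\leq j$. After expansion, the second sum is therefore supported on $\Omega$. Since $(0,0)\in\Omega$, the polynomial $g_t-\eta$ has at most $\omega+L$ monomials for every real constant $\eta$.

Put $G_t(x)=g_t(1+x,1+x^p)$. Then
\[
G_t(tw)=\sum_{\ell=0}^{L-1}c_\ell\,(1+tw)^{A_\ell}(1+t^pw^p)^{B_\ell}+\sum_{(i,j)\in\Omega}d_{ij}\,w^{i+pj}.
\]
For each $w>0$, this tends to $F(w)$ as $t\to0$. Fix $t$ so small that $G_t$ alternates at $(r+1)L$ positive points.

By Sard's theorem, the smooth function $G_t:\R_{>0}\to\R$ has regular values arbitrarily close to zero. For a small regular value $\eta$, the function $G_t-\eta$ still alternates at the same points, and all its zeros are simple. It thus has at least $(r+1)L-1$ simple positive zeros. The polynomial $g=g_t-\eta$ proves the proposition.
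\end{proof}

\subsection{Choosing the exponents}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Take $P=2$, $Q=1$ and $p=(2r+3)/(r+1)$. Then $rQ|Qp-P|=r/(r+1)$, so~\eqref{eq:approx} holds, and $\omega=r(r+1)$. Let $g$ be the polynomial given by Proposition~\ref{Prop:Main}. Since $x\mapsto x^{r+1}$ is a diffeomorphism of $\R_{>0}$, the function
\[
x\longmapsto g(1+x^{r+1},\,1+x^{2r+3})
\]
has at least $(r+1)L-1$ simple positive zeros. Each of them gives a positive solution of~\eqref{eq:main}. At this solution, the Jacobian determinant of~\eqref{eq:main} equals, up to sign, the derivative of the function above. The solution is therefore non-degenerate.

Now let $m\geq8$. Put $\xi=\sqrt{m/3}$, and write $q=\lceil\xi\rceil=\xi+\theta$ with $0\leq\theta<1$. Choose $r=q-1\geq1$ and $L=m-q(q-1)$. We have $L\geq1$, because $q(q-1)<(\xi+1)\xi<3\xi^2=m$. The number of solutions obtained is at least
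\begin{align*}
qL-1&=2\xi^3+\xi^2+\xi(2\theta-3\theta^2)+(\theta^2-\theta^3)-1\\
&\geq2\xi^3+\xi^2-\xi-1.
\end{align*}
Since $\xi\geq\sqrt{8/3}>(1+\sqrt5)/2$, this is at least $2\xi^3=2(m/3)^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Fixed}]
Assume that $p$ is not badly approximable, and fix $r\geq1$. There are reduced fractions $P/Q$ arbitrarily close to $p$ that satisfy~\eqref{eq:approx}. We fix one with $P>Q$. Letting $L$ tend to infinity in Proposition~\ref{Prop:Main} gives $\liminf N_p(m)/m\geq r+1$. As $r$ is arbitrary, (1) follows.

For (2), fix $\nu$ with $2<\nu<\mu(p)$. Let $P/Q$ be a reduced fraction with $|p-P/Q|<Q^{-\nu}$, where $Q$ is so large that $Q<P\leq2pQ$. Then $r=\lfloor Q^{\nu-2}\rfloor$ satisfies~\eqref{eq:approx}. Since $P+Q-1\leq PQ$, we have
\[
\omega\leq r^2PQ\leq 2p\,Q^{2\nu-2}.
\]
Put $L=\lceil2p\,Q^{2\nu-2}\rceil$ and $m=2L$. Proposition~\ref{Prop:Main} gives $N_p(m)\geq Q^{\nu-2}L-1$. Letting $Q$ tend to infinity along such fractions, we obtain
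\[
\limsup_{m\to\infty}\frac{\log N_p(m)}{\log m}\geq\frac{3\nu-4}{2\nu-2}=\frac32-\frac1{2(\nu-1)}.
\]
It remains to let $\nu$ tend to $\mu(p)$.
\end{proof}

\subsection{Comparison with the Wronskian bound}\label{Sub:Upper}
We finish by deriving the upper bound quoted in the introduction. Let $\varphi_1,\ldots,\varphi_m$ be linearly independent real analytic functions on an interval, let $W_j$ be the Wronskian of the first $j$ of them, and let $Z(\cdot)$ count distinct zeros in the interval. It is shown in~\cite{KPT15} that
\[
Z(\varphi_1+\cdots+\varphi_m)\leq m-1+2\sum_{j=1}^mZ(W_j).
\]

Put $y=1+x$ and $z=1+x^p$, and use $\log x$ as the variable. If $g(y,z)$ is not identically zero, it is a sum of at most $m$ linearly independent functions of the form $c\,y^Az^B$. The $i$-th derivative of $y^Az^B$ is $y^Az^B$ times a polynomial of degree at most $i$ in $1/y$ and $1/z$. Up to a nowhere vanishing factor, $W_j$ is therefore a polynomial in $x$ and $x^p$ of degree at most $\binom j2$ in each. It is not identically zero, so Descartes' rule for real exponents gives $Z(W_j)<\big(\binom j2+1\big)^2$. Hence $N_p(m)=O(m^5)$, with a constant independent of $p$. Together with Theorem~\ref{Th:Main}, this places the growth of $\sup_{p>1}N_p(m)$ between $m^{3/2}$ and $m^5$.

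\end{document}
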